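\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rad}{rad}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Qcal}{\mathcal Q}
\newcommand{\Gcal}{\mathcal G}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Acal}{\mathcal A}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A local--global principle for coprime matchings of divisor-closed sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a finite set of positive integers that is closed under taking
divisors, and let $\Pcal$ be a primitive arithmetic progression of large
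length $N$. We prove that the size of the largest coprime matching
between $S$ and $\Pcal$ is determined exactly by the primes $p$ with
$p^{p-1}\in S$, and we give a min--max formula for it. This holds for
every $S$ whose elements are bounded by a fixed power of $N$. It also
holds, with no bound on the elements, for every $S$ in which all prime
exponents are at most $(\log N)^{1-\varepsilon}$. The statement fails
if $p^{p-1}$ is replaced by $p^p$, or if exponents of order $\log N$ are
allowed. We also extend the theorem of Pomerance and Selfridge on
Newman's conjecture to the large initial segments of any divisor-closed
set of positive density: parity is the only obstruction to a perfect
coprime matching. For the odd $(\log x)^A$-smooth integers up to $x$,
the threshold for such a matching is $A=\log3/\log2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{coprime matching} between finite sets $S$ and $T$ of integers is
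a family of pairs $(s,x)\in S\times T$ with $\gcd(s,x)=1$ in which no $s$
and no $x$ is repeated. It is \emph{perfect} if it uses all of $S$ and
all of $T$. Let $m(S,T)$ be the largest size of a coprime matching. For
squarefree $W$, let $m_W(S,T)$ be the corresponding maximum when the
pairs need only satisfy $\gcd(s,x,W)=1$. Thus $m(S,T)\le m_W(S,T)$.

A nonempty set of positive integers is \emph{divisor-closed} if it
contains all positive divisors of its elements. A progression
$\Pcal=\{a+bt:0\le t<N\}$, with $b\ge1$, is \emph{primitive} if
$\gcd(a,b)=1$. Perfect coprime matchings with such progressions are
understood for two kinds of divisor-closed sets, the initial intervals
and the sets of divisors of one integer. We treat divisor-closed sets
in general. Call a prime $p$ \emph{critical} for $S$ if $p^{p-1}\in S$,
and let $W(S)$ be the product of the critical primes. We write
$\nu_p(s)$ for the exponent of $p$ in $s$, $\omega(s)$ for the number of
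primes dividing $s$, and $\rad(s)$ for their product.

\begin{theorem}\label{thm:main}
For each $0<\varepsilon<1$ there is an $N_0$ with the following
property. Let $\Pcal$ be a primitive progression of length $N\ge N_0$.
Let $S$ be a finite divisor-closed set, each element of which can be
written as $s_1s_2$ with
\begin{equation}\label{eq:growth}
 s_1\le N^{1/\varepsilon},\qquad
 \nu_p(s_2)\le(\log N)^{1-\varepsilon}\quad\text{for all primes }p.
\end{equation}
Put $W:=W(S)$. Then
\begin{equation}\label{eq:minmax}
 m(S,\Pcal)=m_W(S,\Pcal)
 =\min_{\Ucal}\Bigl(\#\{s\in S:\gcd(s,W)\notin\Ucal\}
   +\#\{x\in\Pcal:W/\gcd(x,W)\in\Ucal\}\Bigr),
\end{equation}
where $\Ucal$ runs over the sets of divisors of $W$ such that
$d\in\Ucal$ and $d\mid d'\mid W$ imply $d'\in\Ucal$.
\end{theorem}

There is no error term in \eqref{eq:minmax}. Nothing is assumed about
the size of $a$ and $b$, about $|S|$, or about the primes that occur in
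$S$. A single term of $\Pcal$ may be divisible by all of these primes,
and the proportion of coprime pairs in $S\times\Pcal$ may tend to zero.
Even so, the noncritical primes do not cost a single pair.
Proposition~\ref{prop:sharp} shows that $p^{p-1}$ cannot be replaced by
$p^p$, and that $(\log N)^{1-\varepsilon}$ cannot be replaced by
$3\log N$.

Recall that an integer is $k$-free if no $k$th power of a prime divides
it. For $k$-free sets, finitely many primes suffice at every length.

\begin{corollary}\label{cor:kfree}
For each $k\ge2$ there is a squarefree $W_k$ such that
$m(S,\Pcal)=m_{W_k}(S,\Pcal)$ for every finite divisor-closed set $S$ of
$k$-free integers and every primitive progression $\Pcal$. If $\Pcal$
is long enough in terms of $k$, the product of the primes up to $k$ may
be used in place of $W_k$.
\end{corollary}

For example, a large divisor-closed set of $4$-free integers has a
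perfect coprime matching with a primitive progression of the same size
if and only if
\begin{align*}
 \#\{s:2\mid s\}&\le\#\{x:2\nmid x\},&
 \#\{s:6\mid s\}&\le\#\{x:\gcd(x,6)=1\},\\
 \#\{s:3\mid s\}&\le\#\{x:3\nmid x\},&
 \#\{s:\gcd(s,6)>1\}&\le\#\{x:6\nmid x\}.
\end{align*}

The proof starts from a matching that respects only the critical primes
and spreads it evenly over residue classes modulo $W$. This leaves a
weighted form of Hall's condition for the other primes. For large
subsets of $\Pcal$ we verify it by comparison with independent random
primes. For small subsets, where such a comparison is unavailable, we
use entropy.

The subject goes back to D.~J. Newman's conjecture that $\{1,\dots,N\}$
has a perfect coprime matching with every interval of length $N$. It was
proved by Pomerance and Selfridge \cite{PS}, and extended to primitive
progressions by Robertson and Small \cite{RS}. Bohman and Peng \cite{BP}
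and Pomerance \cite{Pom} matched pairs of intervals whose elements are
not too large, with applications to the lonely runner problem.

McNew and Pomerance \cite{MP} studied the set of divisors of an integer
$n$. They called $n$ an \emph{$M$-number} if no $p^p$ divides it, and
conjectured that these are exactly the integers whose divisors can be
perfectly matched with every primitive progression of the right length.
Alekseyev and Beyer de Ryke \cite{AB} proved this with a Vandermonde
determinant. They also showed that, for the divisors of any $n$, a
perfect matching exists as soon as no single prime forbids it. That
criterion does not extend to divisor-closed sets
(Proposition~\ref{prop:sharp}), and \eqref{eq:minmax} takes its place.
For related matchings between two down-closed families of sets, see
Frankl and Kupavskii \cite{FK}.

For many natural sets only the prime $2$ can obstruct a matching,
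although the number of critical primes is unbounded.

\begin{theorem}\label{thm:parity}
Let $S$ run through a sequence of finite divisor-closed sets with
$N:=|S|\to\infty$. Suppose that
\begin{equation}\label{eq:tail}
 \#\{s\in S:d\mid s\}\ll Nd^{-1/3}
\end{equation}
uniformly in $d$. Suppose also that, for each fixed odd $d$,
\begin{equation}\label{eq:local}
 \#\{s\in S':d\mid s\}\le|S'|/d+o(N)
\end{equation}
when $S'$ is the set of odd elements of $S$ and when it is the set of
even elements. Then, for large $N$, the set $S$ has a perfect coprime
matching with a primitive progression $\Pcal$ of length $N$ if and only
if $\Pcal$ has at least as many odd terms as $S$ has even elements.
\end{theorem}

\begin{corollary}\label{cor:density}
Let $\Acal$ be any divisor-closed set with a positive asymptotic
density. For all large $x$, the conclusion of
Theorem~\ref{thm:parity} holds for $S=\Acal\cap[1,x]$.
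\end{corollary}

This applies, for instance, to the $k$-free integers and to the
deficient numbers. Taking all positive integers gives the matchings of
\cite{PS,RS} for large $N$. We have not computed the thresholds in our
results, so we do not recover the small cases of those theorems.

For thinner sets the prime $3$ intervenes. An integer is
\emph{$y$-smooth} if it has no prime factor above $y$.

\begin{theorem}\label{thm:smooth}
Fix $A>1$, let $x$ be large, and let $S$ consist of the odd
$(\log x)^A$-smooth integers in $[1,x]$. If $A>\log3/\log2$, then $S$ has
a perfect coprime matching with every primitive progression of length
$|S|$. If $A<\log3/\log2$, then it has none with any interval.
\end{theorem}

Section~\ref{sec:det} records what the determinant of \cite{AB} gives
for divisor-closed sets. Sections~\ref{sec:large} and~\ref{sec:small}
bound the neighborhoods of large and small sets.
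Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its sharpness,
and Section~\ref{sec:dense} proves Theorems~\ref{thm:parity}
and~\ref{thm:smooth}.

\section{Divisor-closed sets of \texorpdfstring{$M$}{M}-numbers}
\label{sec:det}

The following argument is that of \cite[Lemma~2.1]{AB}. Our only
observation is that it needs closure under divisors and no product
structure.

\begin{proposition}\label{prop:det}
A divisor-closed set $S$ of $N$ $M$-numbers has a perfect coprime
matching with every primitive progression $\{a+bt:0\le t<N\}$.
\end{proposition}

\begin{proof}
For a prime $p\nmid b$, put $\zeta_p:=e^{2\pi i/p}$,
$y_p(t):=\zeta_p^{a+bt}-1$ and $\lambda_p:=\zeta_p^b$. For $p\mid b$, put
$y_p(t):=p^t$ and $\lambda_p:=p$. Extend $y_s(t)$ and $\lambda_s$ to be
completely multiplicative in $s$. Then $y_s(t)\ne0$ exactly when
$\gcd(s,a+bt)=1$.

The absolute value of $\lambda_s$ determines $\nu_p(s)$ for $p\mid b$,
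and its argument determines $\nu_p(s)$ modulo $p$ for $p\nmid b$. Hence
the $\lambda_s$ with $s\in S$ are distinct, and the Vandermonde matrix
$(\lambda_s^t)$ is invertible. Multiplying out gives
$y_s(t)=\sum_{d\mid s}c_{d,s}\lambda_d^t$ with $c_{s,s}\ne0$. Since $S$
is divisor-closed, $(y_s(t))$ is the product of $(\lambda_s^t)$ and an
invertible triangular matrix. Any nonzero term in the expansion of its
determinant gives the matching.
\end{proof}

\section{Neighborhoods of large sets}
\label{sec:large}

For a set $X$ of integers, let $\Gamma(X)$ be the set of positive
integers coprime to at least one element of $X$. From now on, $\Qcal$ is
a finite set of primes, and a \emph{$\Qcal$-integer} is a positive
integer with all its prime factors in $\Qcal$. The letter $J$ denotes a
progression of length $L$ whose common difference has no prime factor in
$\Qcal$. A $\Qcal$-integer $d$ then divides $\lfloor L/d\rfloor$ or
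$\lceil L/d\rceil$ terms of $J$.

We first adapt a standard inequality for increasing events in product
spaces; compare \cite[Theorem~2.38]{Gri}.

\begin{lemma}\label{lem:power}
Let $\gamma\ge1$ and $0\le q_p\le1$ for $p\in\Qcal$. Let $s$ be a random
$\Qcal$-integer such that, for each $p\in\Qcal$ and any possible values
of the other exponents, the conditional probability that $p\nmid s$ is
at least $\gamma q_p$. Let $R$ be the product of a random subset of
$\Qcal$ containing each $p$ independently with probability $q_p$. For a
set $\Gcal$ of squarefree $\Qcal$-integers, put
$\mu(\Gcal):=\PP(g\mid R\text{ for some }g\in\Gcal)$. Then
\[
 \PP\bigl(s\notin\Gamma(\Gcal)\bigr)\le(1-\mu(\Gcal))^\gamma.
\]
\end{lemma}

\begin{proof}
We use induction on $|\Qcal|$, the empty case being trivial. Fix
$p\in\Qcal$ and put $r:=1-q_p$. Let
\[
 \Gcal_0:=\{g/\gcd(g,p):g\in\Gcal\},\qquad
 \Gcal_1:=\{g\in\Gcal:p\nmid g\},\qquad u_i:=1-\mu(\Gcal_i).
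\]
Then $u_0\le u_1$ and $1-\mu(\Gcal)=u_0+r(u_1-u_0)$. Conditioning on
$\nu_p(s)$ preserves the hypothesis at the other primes. By induction,
the conditional probability that $s\notin\Gamma(\Gcal)$ is at most
$u_0^\gamma$ if $\nu_p(s)=0$, and at most $u_1^\gamma$ otherwise. Since
$\PP(p\mid s)\le1-\gamma q_p\le r^\gamma$,
\[
 \PP\bigl(s\notin\Gamma(\Gcal)\bigr)
 \le u_0^\gamma+(ru_1)^\gamma-(ru_0)^\gamma
 \le\bigl(u_0+r(u_1-u_0)\bigr)^\gamma.
\]
The last step uses the convexity of $u^\gamma$ and $ru_0\le u_0$.
\end{proof}

On a progression, divisibility by large primes is far from independent.
We deal with this by passing to a subset on which no remaining large
prime is popular, as in the use of spread families in \cite{ALWZ}.

\begin{lemma}\label{lem:large}
Let $L$ exceed an absolute constant. Let $D$ be a divisor-closed set of
$\Qcal$-integers such that
\[
 \omega(s)\le2\log L,\qquad
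 \nu_p(s)+1\le\min\{p-1,(\log L)^2\}\qquad(s\in D,\ p\in\Qcal).
\]
If $X\subseteq J$ and $\xi:=|X|/L\ge L^{-1/100}$, then
$|D\cap\Gamma(X)|\ge\xi|D|$.
\end{lemma}

\begin{proof}
Put $\ell:=\log L$, $z:=\ell^5$, $K:=3\ell$ and $\gamma:=1+\ell^{-2}$.
Call $p\in\Qcal$ \emph{small} if $p\le z$ and \emph{large} otherwise. Set
$q_p:=1/p$ for small $p$ and $q_p:=K/p$ for large $p$. Let $s$ be uniform
on $D$. Given the other exponents, $\nu_p(s)$ is uniform on
$\{0,\dots,\kappa-1\}$ for some $\kappa\le\min\{p-1,\ell^2\}$. We have
$\gamma\kappa\le\kappa+1\le p$, and $\gamma\kappa K\le6\ell^3\le p$ if
$p$ is large. Thus Lemma~\ref{lem:power} applies to $s$.

For $x\in J$, let $f(x)$ be the product of the small primes dividing
$x$, and put $X_f:=\{x\in X:f(x)=f\}$. If $f(x)>L^{1/10}$, then $f(x)$
has a divisor $d$ with $L^{1/10}<d\le zL^{1/10}$. Each such $d$ divides
at most $2L/d\le2L^{59/60}d^{-5/6}$ terms. The number of these $x$ is
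therefore at most
\[
 2L^{59/60}\prod_{p\le z}(1+p^{-5/6})
 \le2L^{59/60}\exp(6\ell^{5/6})=L^{59/60+o(1)}.
\]
Call $f$ \emph{good} if $f\le L^{1/10}$ and $|X_f|\ge L^{5/6}$. The sets
$X_f$ with $f$ not good contain at most
$L^{59/60+o(1)}+L^{14/15}\le L^{69/70}$ elements in all.

Fix a good $f$. Among the squarefree products $g\le L^{1/4}$ of large
primes, including $1$, choose $g=g_f$ to maximize
$K^{\omega(g)}|X_f\cap g\mathbb Z|$. Put $Y:=X_f\cap g\mathbb Z$. Then
\begin{equation}\label{eq:greedy}
 |X_f|\le K^{\omega(g)}|Y|.
\end{equation}
Since $K\le z^{1/4}$, we have $K^{\omega(g)}\le L^{1/16}$, and so
$|Y|\ge L^{37/48}$. A large prime $p\nmid g$ divides at most $|Y|/K$
elements of $Y$. This follows from maximality if $gp\le L^{1/4}$, and
otherwise $gp$ divides at most $L^{3/4}+1\le|Y|/K$ terms of $J$. As every
element of $D$ has fewer than $K$ prime factors, an element of $D$
coprime to $fg$ is coprime to some element of $Y$. Hence
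\begin{equation}\label{eq:contain}
 D\cap\Gamma(\Gcal)\subseteq\Gamma(X),\qquad
 \text{where }\Gcal:=\{fg_f:f\text{ good}\}.
\end{equation}

Next we bound $|Y|$. Its elements are multiples of $fg\le L^{7/20}$ with
no small prime factor outside $f$. Apply inclusion--exclusion, truncated
after products of $r$ primes, where $r=\sqrt\ell+O(1)$ is even. With
$\sigma:=\sum_{p\le z}1/p\le\log z$ and
$V_f:=\prod_{p\text{ small},\,p\nmid f}(1-1/p)\ge1/z$, the Bonferroni
inequalities give
\[
 |Y|\le\frac L{fg}\Bigl(V_f+\frac{\sigma^{r+1}}{(r+1)!}\Bigr)+z^r
 \le(1+\ell^{-10})\frac{LV_f}{fg}.
\]
Now $K^{\omega(g)}V_f/(fg)$ is the probability that $g\mid R$ and that
the small primes dividing $R$ have product $f$. These events are
disjoint for different $f$. Writing $\mu:=\mu(\Gcal)$ and summing
\eqref{eq:greedy} over the good $f$, we obtain
$\xi\le(1+\ell^{-10})\mu+L^{-1/70}$. Since $\xi\ge L^{-1/100}$, this gives
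\begin{equation}\label{eq:xi-mu}
 \xi\le(1+\ell^{-9})\mu.
\end{equation}

If $D\subseteq\Gamma(\Gcal)$, we are done. Otherwise some $s_0\in D$
shares a prime with every member of $\Gcal$, so that
\[
 1-\mu\ge\PP(\gcd(R,s_0)=1)
 \ge\frac1z\Bigl(1-\frac{2\ell K}z\Bigr)\ge\frac1{2\ell^5}.
\]
By \eqref{eq:contain}, Lemma~\ref{lem:power} and \eqref{eq:xi-mu},
\[
 \frac{|D\cap\Gamma(X)|}{|D|}\ge1-(1-\mu)^\gamma
 \ge\mu+\ell^{-2}\mu(1-\mu)
 \ge\Bigl(1+\frac1{2\ell^7}\Bigr)\mu\ge\xi.\qedhere
\]
\end{proof}

\section{Neighborhoods of small sets}
\label{sec:small}

Call a random positive integer $s$ \emph{decreasing} if it takes
finitely many values and $\PP(s=d)\ge\PP(s=n)$ whenever $d\mid n$. A
uniform element of a finite divisor-closed set is decreasing. We write
$H$ for Shannon entropy with natural logarithms, and $s_{(g)}$ for the
largest divisor of $s$ composed of primes dividing $g$. The next lemma
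uses the chain-rule argument behind Shearer's inequality \cite{CGFS}.

\begin{lemma}\label{lem:entropy}
Let $s$ be a decreasing random $\Qcal$-integer, $g$ a squarefree
$\Qcal$-integer, and $Y$ a nonempty finite set of integers. Suppose that
each $p\in\Qcal$ with $p\nmid g$ divides at most $\alpha_p|Y|$ elements
of $Y$. Then
\[
 -\log\PP(s\in\Gamma(Y))\le H(s_{(g)})+\sum_{p\nmid g}\alpha_ph_p
\]
for numbers $0\le h_p\le H(\nu_p(s))$ that do not depend on $Y$ and
satisfy $\sum_{p\nmid g}h_p=H(s)-H(s_{(g)})$.
\end{lemma}

\begin{proof}
Order $\Qcal$ with the primes dividing $g$ first, and let $h_p$ be the
entropy of $\nu_p(s)$ conditional on the earlier exponents. By the chain
rule these numbers have the stated properties, and
$\sum_{p\mid g}h_p=H(s_{(g)})$.

Fix $x\in Y$ and write $s=s's''$, where $s':=s_{(x)}$. Given $s''$, the
value $1$ is a most probable value of $s'$. A most probable value of a
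distribution with entropy $h$ has probability at least $e^{-h}$, so
Jensen's inequality gives $\PP(s'=1)\ge\exp(-H(s'\mid s''))$. Further
conditioning does not increase entropy, and hence
$H(s'\mid s'')\le\sum_{p\mid x}h_p$. Thus
$-\log\PP(s\in\Gamma(Y))\le\sum_{p\mid x}h_p$. Average over $x\in Y$.
\end{proof}

\begin{lemma}\label{lem:small}
Fix $0<\eta<1$ and let $L\to\infty$. Let $s$ be a decreasing random
$\Qcal$-integer with
\[
 H(s)\le(1+o(1))\log L,\qquad
 H(s_{(g)})\le(1-\eta)\log g+o(\log L),
\]
uniformly for squarefree $\Qcal$-integers $g\le L$. Then, for large $L$,
every $X\subseteq J$ with $2\le|X|\le L^{1-\eta}$ satisfies
\[
 \PP(s\in\Gamma(X))\ge L^{\eta^2/5}\,|X|/L.
\]
\end{lemma}

\begin{proof}
Put $\xi:=|X|/L$. Suppose first that $|X|\le L^{\eta/4}$. Let $Y$ consist
of two elements of $X$, and let $g<L$ be the product of the primes of
$\Qcal$ dividing both. Lemma~\ref{lem:entropy} with $\alpha_p=1/2$ gives
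\[
 -\log\PP(s\in\Gamma(X))\le\tfrac12\bigl(H(s)+H(s_{(g)})\bigr)
 \le(1-\eta/2+o(1))\log L.
\]
This suffices because $\xi\le L^{-1+\eta/4}$.

Otherwise put $K:=2/\eta^2$. Choose a squarefree $\Qcal$-integer
$g\le L$ that maximizes $K^{\omega(g)}|X\cap g\mathbb Z|$, and put
$Y:=X\cap g\mathbb Z$. Since $\omega(g)=o(\log L)$, we have
$|Y|\ge|X|L^{-o(1)}\ge K$, and hence $g\le2L/|Y|\le L^{o(1)}/\xi$. A prime
$p\in\Qcal$ with $p\nmid g$ divides at most $|Y|/K$ elements of $Y$: use
maximality if $gp\le L$, and note that $gp$ divides at most one term
otherwise. Lemma~\ref{lem:entropy} now gives
\[
 -\log\PP(s\in\Gamma(X))\le(1-\eta)\log(1/\xi)+(\eta^2/2+o(1))\log L.
\]
As $\log(1/\xi)\ge\eta\log L$, the right side is at most
$\log(1/\xi)-(\eta^2/2-o(1))\log L$.
\end{proof}

\section{Reduction to the critical primes}
\label{sec:main}

For fixed $B$ and squarefree $g\le N$, we have, uniformly in $g$,
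\begin{equation}\label{eq:rankin}
 \#\{n\le N^B:\rad(n)\mid g\}\le N^{o(1)}.
\end{equation}
Indeed, for each $\delta>0$ the count is at most
$N^{B\delta}(1-2^{-\delta})^{-\omega(g)}$, and $\omega(g)=o(\log N)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with the second equality in \eqref{eq:minmax}. Join $s$ to $x$
when $\gcd(s,W)$ divides $W/\gcd(x,W)$. By K\H onig's theorem,
$m_W(S,\Pcal)$ is the least size of a vertex cover of this graph. The
elements counted in \eqref{eq:minmax} form a cover for every $\Ucal$.
Conversely, any cover contains the one obtained from the smallest
$\Ucal$ that contains $\gcd(s,W)$ for all uncovered $s$.

It remains to prove $m(S,\Pcal)\ge m_W(S,\Pcal)$. If $2^{\omega(s)}\ge N$
for some $s\in S$, then Proposition~\ref{prop:det} matches all of
$\Pcal$ with the $N$ smallest divisors of $\rad(s)$. We may therefore
assume that $2^{\omega(s)}<N$ for all $s\in S$. Below, $N\to\infty$, and
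all estimates depend only on $\varepsilon$.

By \eqref{eq:growth}, a critical prime satisfies
$p-1\le(\log N)^{1-\varepsilon}+\log N/(\varepsilon\log p)$. Thus
$p=o(\log N)$, and Chebyshev's bound gives $W\le N^{o(1)}$. Write
$\Pcal=\{a+bt:0\le t<N\}$ and split it into progressions $\Pcal_c$
according to the residue $c$ of $t$ modulo $W$. Each has length
$N^{1-o(1)}$, and $\gcd(x,W)$ is constant on each.

Let $\Qcal$ consist of the primes in $S$ that do not divide $bW$. Then
$S$ is the disjoint union of sets $uD_u$, where $u\in S$ is composed of
primes dividing $bW$ and $D_u\subseteq S$ is a divisor-closed set of
$\Qcal$-integers. No prime of $\Qcal$ is critical, and all exponents in
$S$ are $O(\log N)$. Hence Lemma~\ref{lem:large} applies to every pair
$D_u$, $\Pcal_c$.

To apply Lemma~\ref{lem:small} as well, put
$\kappa:=(\log N)^{1-\varepsilon}$. If $p\ge(\log N)^{1-\varepsilon/2}$,
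then $\kappa\le p^{1-\varepsilon/2}$. The smaller primes contribute at
most $N^{o(1)}$ to $\kappa^{\omega(g)}$. By \eqref{eq:growth} and
\eqref{eq:rankin}, every squarefree $g\le N$ therefore satisfies
\begin{equation}\label{eq:Z}
 \#\{s\in S:\rad(s)\mid g\}\le(2\kappa)^{\omega(g)}N^{o(1)}
 \le g^{1-\varepsilon/2}N^{o(1)}.
\end{equation}

Take a matching that attains $m_W(S,\Pcal)$, and let $n_{u,c}$ be the
number of its pairs in $uD_u\times\Pcal_c$. Define weights on $\Pcal$ by
\[
 w_u(x):=n_{u,c}/|\Pcal_c|\qquad(x\in\Pcal_c),
\]
and write $w_u(X):=\sum_{x\in X}w_u(x)$. Then $\sum_uw_u(x)\le1$ and
$\sum_uw_u(\Pcal)=m_W(S,\Pcal)$. No prime factor of $b$ divides a term of
$\Pcal$, so $w_u(x)>0$ implies $\gcd(u,x)=1$. We claim that
\begin{equation}\label{eq:weighted}
 |D_u\cap\Gamma(X)|\ge w_u(X)\qquad\text{for all }X\subseteq\Pcal.
\end{equation}

This is clear if $|X|\le1$, because $1\in D_u$. Let $|X|\ge2$, and choose
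$c$ to maximize $\xi_c:=|X\cap\Pcal_c|/|\Pcal_c|$. Since
$\sum_{c'}n_{u,c'}\le|D_u|$, we have $w_u(X)\le\xi_c|D_u|$. If
$\xi_c\ge|\Pcal_c|^{-1/100}$, then Lemma~\ref{lem:large} gives
\eqref{eq:weighted}.

Otherwise $|X|\le\xi_cN\le N^{1-\eta}$, where
$\eta:=\min\{\varepsilon/2,1/200\}$. Let $D'$ consist of the
$\min\{|D_u|,N\}$ smallest elements of $D_u$. This set is divisor-closed.
By \eqref{eq:Z}, a uniform element of $D'$ satisfies the hypotheses of
Lemma~\ref{lem:small} with $J=\Pcal$. Hence
\[
 |D_u\cap\Gamma(X)|\ge N^{\eta^2/5}\,|X|\min\{|D_u|/N,1\}.
\]
Since $w_u(x)\le\min\{|D_u|N^{-1+o(1)},1\}$, this proves
\eqref{eq:weighted}.

Finally, let $X\subseteq\Pcal$, and apply \eqref{eq:weighted} for each $u$
to the elements of $X$ coprime to $u$. Summing over $u$ gives
\[
 |S\cap\Gamma(X)|\ge\sum_uw_u(X)\ge m_W(S,\Pcal)-|\Pcal\setminus X|.
\]
By K\H onig's theorem, $m(S,\Pcal)$ is the minimum over $X$ of
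$|S\cap\Gamma(X)|+|\Pcal\setminus X|$. The theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kfree}]
Critical primes are at most $k$, and \eqref{eq:growth} holds with
$s_1=1$ and $\varepsilon=1/2$ once $N$ is large. This proves the second
assertion, say for $N\ge N_1$, where $N_1\ge k$. Let $W_k$ be the product
of the primes up to $N_1$. Only $N<N_1$ needs attention.

In that case a prime $p>N_1$ divides at most one term $x$. Suppose that
a matching pairs $x$ with a multiple $s$ of $p$, and put
$s':=s/p^{\nu_p(s)}\in S$. Pair $x$ with $s'$ instead, and give $s$ to the
former partner of $s'$, if there is one. Now no pair has the common
factor $p$, and no new common prime has appeared. Repeating this turns a
matching that attains $m_{W_k}$ into a coprime matching of the same size.
\end{proof}

\begin{proposition}\label{prop:sharp}
Each of the following occurs for arbitrarily large $N$, with a
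divisor-closed set $S$ and an interval $\Pcal$ such that $|S|=|\Pcal|=N$
and $m(S,\Pcal)<N$.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item The elements of $S$ are $4$-free, $3$ is the only prime with
 $p^p\in S$, and $m_p(S,\Pcal)=N$ for every prime $p$.
 \item All exponents in $S$ are at most $3\log N$, we have $W(S)=3$, and
 $m_3(S,\Pcal)=N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D$ be a divisor-closed set of $2t$ integers coprime to $3$, and let
$E$ be a set of $t$ primes greater than $9t+1$ and not in $D$. Put
\[
 S:=E\cup D\cup3D\cup9D\cup27D,\qquad N:=|S|=9t.
\]
Exactly $N/3$ elements of $S$ are coprime to $3$, so $m_3(S,\Pcal)=N$ for
every interval $\Pcal$ of length $N$.

For (i), let $t$ be odd, and let $D$ consist of $1$, of $t-1$ primes
greater than $9t+1$, and of the doubles of these $t$ numbers. Take
$\Pcal:=\{2,\dots,9t+1\}$. There are $4t$ even elements of $S$ and
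$(9t-1)/2\ge4t$ odd terms, and the primes of $S$ above $3$ divide no
term. Thus $m_p(S,\Pcal)=N$ for all $p$. However, $S$ has $3t$ multiples
of $6$, while only $3t-1$ terms are coprime to $6$.

For (ii), let $y$ be large, and let $D$ be the set of divisors of
$\prod_{y<p\le2y}p^{p-2}$. Put $n:=\prod_{y<p\le2y}p$. Then
$2t=\varphi(n)\sim n$, and $\log N\sim y$ by the prime number theorem.
The interval $\Pcal:=\{n,\dots,n+N-1\}$ contains $n$, $2n$, $4n$ and $5n$.
These four terms and the $N/3$ multiples of $3$ can be paired only with
the $N/3+3$ elements of $E\cup D\cup\{3,9,27\}$.
\end{proof}

\section{Parity and smooth numbers}
\label{sec:dense}

Under \eqref{eq:tail}, Hall's condition can fail only on sets of
intermediate density. The use of the mean of $s/\varphi(s)$ below
follows \cite{PS,Pom}.

\begin{lemma}\label{lem:middle}
Let $L\to\infty$. Let $s$ be a decreasing random $\Qcal$-integer taking
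$O(L)$ values, all at most $L^{O(1)}$, with $\PP(d\mid s)\ll d^{-1/3}$.
Suppose that $X\subseteq J$, $|X|\ge2$, and
$\PP(s\in\Gamma(X))<\xi:=|X|/L$. Then, for large $L$, the number $\xi$ is
bounded away from $0$ and from $1$, and
\begin{equation}\label{eq:first-moment}
 \xi\le\EE\bigl(s/\varphi(s)\bigr)-1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Among distributions on the nonnegative integers with a given bound on
the mean, the geometric distribution has the largest entropy. Hence
$H(\nu_p(s))\ll p^{-1/3}\log p$ and $H(s_{(g)})\ll\omega(g)$. By
Lemma~\ref{lem:small}, $\xi\ge L^{-1/10}$.

Choose a squarefree $\Qcal$-integer $g\le L$ that maximizes
$g^{3/4}|X\cap g\mathbb Z|$, and put $Y:=X\cap g\mathbb Z$. From
$|X|\le g^{3/4}|Y|\le2Lg^{-1/4}$ we get $g\le(2/\xi)^4$ and then
$|Y|\ge L^{1/2}$. As before, a prime $p\in\Qcal$ with $p\nmid g$ divides a
proportion at most $p^{-3/4}+L^{-1/2}$ of $Y$. Lemma~\ref{lem:entropy}
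gives
\[
 \log(1/\xi)\ll\omega(g)+\sum_pp^{-13/12}\log p+L^{-1/2}\log L
 \ll\omega(g)+1.
\]
Since $\omega(g)=o(\log(1/\xi))$ if $\xi\to0$, it follows that $\xi\gg1$.

Each value $n$ of $s$ is coprime to at least
$L\varphi(n)/n-2^{\omega(n)}=(1-o(1))L\varphi(n)/n$ terms of $J$. If
$n\notin\Gamma(X)$, then none of these terms lies in $X$. Thus $\xi<1$,
and with probability greater than $1-\xi$ we have
\[
 s/\varphi(s)\ge(1-o(1))/(1-\xi).
\]
As $s/\varphi(s)\ge1$ always, this gives \eqref{eq:first-moment}. It also
gives $\EE[(s/\varphi(s))^2]\gg1/(1-\xi)$. On the other hand, expanding
$(s/\varphi(s))^2=\prod_{p\mid s}(1+O(1/p))$ shows that this expectation
is $\ll\prod_p(1+O(p^{-4/3}))\ll1$.
\end{proof}

\begin{lemma}\label{lem:numerics}
Let $s$ be as in Lemma~\ref{lem:middle}. Suppose that $2\notin\Qcal$ and
that $\PP(d\mid s)\le1/d+o(1)$ for each fixed $d$. Then, for large $L$, we
have $\PP(s\in\Gamma(X))\ge|X|/L$ for all $X\subseteq J$ with $|X|\ge2$.
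\end{lemma}

\begin{proof}
Suppose that this fails along a sequence on which $|X|/L\to\xi$. By
dominated convergence,
\[
 \limsup\EE\bigl(s/\varphi(s)\bigr)
 \le\prod_{p>2}\Bigl(1+\frac1{p(p-1)}\Bigr)
 =\frac{2\zeta(2)\zeta(3)}{3\zeta(6)}<1.3.
\]
Lemma~\ref{lem:middle} therefore gives $0<\xi<0.3$. For each $x\in X$,
the union bound and Lemma~\ref{lem:entropy}, with $g=1$ and $Y=\{x\}$,
give
\[
 \sum_{p\mid x}\PP(p\mid s)\ge1-\xi-o(1),\qquad
 \sum_{p\mid x}h_p\ge\log(1/\xi)-o(1).
\]
In both sums the coefficient of $p$ is $O(p^{-1/3}\log p)$, and the
coefficients of all primes total $O(\log L)$. The primes $p>y$ thus
contribute $O(y^{-1/4})+o(1)$ on average over $x\in J$. For fixed $p$, the
mean of $\nu_p(s)$ is at most $1/(p-1)+o(1)$, so that
\[
 h_p\le\hat h_p+o(1),\qquad
 \hat h_p:=\frac{\log p}{p-1}+\log\frac p{p-1}.
\]
For odd primes $p$, let $B_p\in\{0,1\}$ be independent with mean $1/p$.
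Use the Chinese remainder theorem for $p\le y$, and let $L\to\infty$ and
then $y\to\infty$. We obtain
\begin{equation}\label{eq:two-events}
 \PP\Bigl(\sum_pB_p/p\ge1-\xi\Bigr)\ge\xi,\qquad
 \PP\Bigl(\sum_pB_p\hat h_p\ge\log(1/\xi)\Bigr)\ge\xi.
\end{equation}

The first sum has mean $\sum_{p>2}p^{-2}<0.21$ and variance
$\sum_{p>2}(p^{-3}-p^{-4})<0.036$. Chebyshev's inequality gives
$\xi(0.79-\xi)^2<0.036$. The left side is log-concave on $[0.075,0.3]$
and exceeds $0.038$ at both endpoints. Hence $\xi<0.075$.

By Markov's inequality, the second relation in \eqref{eq:two-events}
implies
\[
 \frac1\xi\le\prod_{p>2}\Bigl(1+\frac{e^{2\hat h_p}-1}p\Bigr).
\]
The factors at $3$, $5$ and $7$ have product less than $5.38$. For
$p\ge11$ we have $2\hat h_p\le2(1+\log p)/(p-1)<0.68$, whence
$(e^{2\hat h_p}-1)/p\le3.3(1+\log p)/p^2$. These bounds sum to at most
\[
 1.65\int_9^\infty\frac{1+\log t}{t^2}\,dt<0.77.
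\]
Thus $1/\xi<5.38e^{0.77}<12$, which contradicts $\xi<0.075$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:parity}]
The condition is plainly necessary. Assume that it holds, and let
$\Pcal_0$ and $\Pcal_1$ be the sets of even and odd terms. Each is empty
or a progression of length at least $(N-1)/2$ whose common difference
divides $2b$. Let $\theta$ be $|\Pcal_0|$ divided by the number of odd
elements of $S$, so that $\theta\le1$. On $S$, let $w_0$ equal $\theta$ at
odd elements and $0$ at even elements, and put $w_1:=1-w_0$. Then
$w_i(S)=|\Pcal_i|$.

Let $\Qcal$ consist of the primes in $S$ that do not divide $2b$. If
$\Pcal_i$ is nonempty, choose an element of $S$ with probability
proportional to $w_i$, and let $s$ be its largest divisor that is a
$\Qcal$-integer. A term of $\Pcal_i$ is coprime to the chosen element
exactly when it is coprime to $s$. Division by an odd prime preserves
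$w_i$, so $s$ is decreasing. By \eqref{eq:tail}, the elements of $S$ are
$O(N^3)$. Conditions \eqref{eq:tail} and \eqref{eq:local} now show that
Lemma~\ref{lem:numerics} applies with $J=\Pcal_i$.

For $X\subseteq\Pcal$, put $X_i:=X\cap\Pcal_i$. Then
\[
 |S\cap\Gamma(X)|\ge w_0(S\cap\Gamma(X_0))+w_1(S\cap\Gamma(X_1)).
\]
The term with index $i$ is at least $|X_i|$ unless $|X_i|=1$, in which
case it is positive. The left side is an integer, so Hall's condition
follows unless $|X_0|=|X_1|=1$. In that case the primes dividing both
elements of $X$ have product less than $N$. By \eqref{eq:rankin}, some
prime of $S$ is not among them. This prime and $1$ both lie in
$\Gamma(X)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Condition \eqref{eq:tail} holds because $N\gg x$. Let
$\Acal_j\supseteq\Acal$ be the periodic set of positive integers with no
divisor in $[1,j]\setminus\Acal$. By the theorem of Davenport and
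Erd\H os \cite{DE}, the density of $\Acal_j$ tends to the logarithmic
density of $\Acal$, which here is its asymptotic density. Hence the
density of $\Acal_j\setminus\Acal$ tends to zero, and the odd and even
parts of $\Acal$ both have densities. For odd $d$, division by $d$ sends
the multiples of $d$ in $S$ to distinct elements of $\Acal\cap[1,x/d]$ of
the same parity. This gives \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Put $y:=(\log x)^A$, and let $\Psi(x,y)$ count the $y$-smooth integers up
to $x$. The saddle point $\alpha(x,y)$ tends to $\alpha:=1-1/A$, and
$\Psi(x/d,y)\sim d^{-\alpha}\Psi(x,y)$ for fixed $d$
\cite[Theorems~2 and~3]{HT}. Moreover,
$\Psi(x/d,y)\ll d^{-\alpha(x,y)}\Psi(x,y)$ uniformly in $d$
\cite[Th\'eor\`eme~2.4]{BT}. Thus $N:=|S|\sim(1-2^{-\alpha})\Psi(x,y)$, and
a fixed odd $d$ divides $(d^{-\alpha}+o(1))N$ elements of $S$. It follows
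that the exponents of finitely many odd primes in a uniform element of
$S$ converge in law to independent geometric variables.

Put $\gamma:=3(1-3^{-\alpha})$. If $A<\log3/\log2$, then $\gamma<1$, and
$S$ has too few elements coprime to $3$ for the multiples of $3$ in an
interval.

Let $A>\log3/\log2$. Then $\gamma>1$, $\alpha>1/3$, and
$1-p^{-\alpha}\ge\gamma/p$ for all odd $p$. Take $J:=\Pcal$, let $\Qcal$
consist of the primes in $S$ not dividing $b$, and let $s$ be the largest
$\Qcal$-integer dividing a uniform element of $S$. Suppose that Hall's
condition fails, along a sequence, for sets $X\subseteq\Pcal$. Then
$|X|\ge2$, and by Lemma~\ref{lem:middle} we may assume that
$|X|/N\to\xi\in(0,1)$.

Fix $\delta>0$. By Markov's inequality there is a fixed $z$ such that
\begin{equation}\label{eq:few-large}
 \sum_{p\mid s,\ p>z}\frac1p<\frac\delta2
\end{equation}
with probability at least $1-\delta$. Pass to a subsequence on which
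$\Qcal\cap[1,z]$ is constant. Classify the terms of $\Pcal$ by the
product $f$ of their prime factors in this set, and let $\Gcal$ consist
of the $f$ for which $X$ occupies more than a proportion $\delta$ of the
class. With $q_p:=1/p$, we have $\mu(\Gcal)\ge\xi-\delta-o(1)$.

Each class is a union of boundedly many progressions of length $\gg N$.
Under \eqref{eq:few-large}, the prime factors of $s$ above $z$ therefore
divide a proportion at most $\delta/2+o(1)$ of any class. In that case
$s\in\Gamma(\Gcal)$ implies $s\in\Gamma(X)$. Applying
Lemma~\ref{lem:power} to the limiting law of the exponents at
$\Qcal\cap[1,z]$, we find that
\[
 1-\xi\le(1-\xi+\delta)^\gamma+\delta.
\]
This is false for small $\delta$, since $\gamma>1$ and $0<\xi<1$.
\end{proof}

\end{document}
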